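# The Matchings-Jack Conjecture beyond marginal sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goulden and Jackson conjectured that two families of coefficients $c^\lambda_{\pi,\sigma}$ and $h^\lambda_{\pi,\sigma}$, defined by a triple Cauchy sum of Jack polynomials, count matchings and maps with weights that are powers of $\beta=\alpha-1$. Chapuy–Dołęga and Ben Dali proved this when two partitions are fixed and only the length of the third is recorded. We give explicit statistics for which both conjectures hold after summation over $\sigma$ with the finer weight $\prod_i(u+t^{\sigma_i})$. In particular, a part of the third partition can be prescribed, in every genus. We deduce new cases for individual triples. For example, the $b$-Conjecture holds in Euler genus at most 5 whenever one of the partitions has two parts. We also show that, for every triple, the coefficient of $c^\lambda_{\pi,\sigma}$ just below the top degree is non-negative. The full conjectures remain open.

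## 1. Introduction

**1.1. Jack polynomials.** The Jack polynomials $J_\theta=J_\theta^{(\alpha)}$ form a basis of the symmetric functions which depends on a parameter $\alpha>0$. Up to normalisation, they are the Schur functions at $\alpha=1$ and the zonal polynomials at $\alpha=2$. At these two values they encode the enumeration of maps. For other values no underlying group is available, and a combinatorial theory has to be built by other means.

**1.2. Connection coefficients.** Let $q=(q_k)$, $p=(p_k)$, $r=(r_k)$ be three families of power sums, and put $j_\theta=\langle J_\theta,J_\theta\rangle_\alpha$. Goulden and Jackson [GJ96] introduced the expansions

$$\tau:=\sum_\theta\frac{J_\theta(q)J_\theta(p)J_\theta(r)}{j_\theta}=\sum_{\lambda,\pi,\sigma}\frac{c^\lambda_{\pi,\sigma}}{\alpha^{\ell(\lambda)}z_\lambda}\,q_\lambda p_\pi r_\sigma, \tag{1}$$

$$\alpha\sum_k kq_k\frac{\partial}{\partial q_k}\log\tau=\sum_{\lambda,\pi,\sigma}h^\lambda_{\pi,\sigma}\,q_\lambda p_\pi r_\sigma . \tag{2}$$

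Here $\lambda,\pi,\sigma$ are partitions of a common integer $n$. Put $\beta:=\alpha-1$ and

$$d:=n+\ell(\lambda)-\ell(\pi)-\ell(\sigma),\qquad g:=n+2-\ell(\lambda)-\ell(\pi)-\ell(\sigma).$$

Dołęga and Féray proved that $c^\lambda_{\pi,\sigma}$ and $h^\lambda_{\pi,\sigma}$ are polynomials in $\beta$ of degrees at most $d$ and $g$ respectively [DF16, Proposition B.2], [DF17, Theorem 1.2].

**1.3. Matchings and maps.** Consider perfect matchings of $\{1,\hat1,\dots,n,\hat n\}$. A matching is *bipartite* if each of its pairs contains exactly one hatted element. The union $G(\delta_1,\delta_2)$ of two matchings consists of even cycles, and their half-lengths form a partition $\Lambda(\delta_1,\delta_2)$.

Let $\epsilon$ be the matching with pairs $\{i,\hat i\}$. Fix a bipartite matching $\delta_\lambda$ with $\Lambda(\epsilon,\delta_\lambda)=\lambda$, and set

$$\mathcal G^\lambda_{\pi,\sigma}:=\{\delta:\ \Lambda(\delta,\epsilon)=\pi,\ \Lambda(\delta,\delta_\lambda)=\sigma\}.$$

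Let $M^\lambda_{\pi,\sigma}$ be the set of connected rooted bipartite maps, orientable or not, with face half-degrees $\lambda$, black degrees $\pi$ and white degrees $\sigma$. The root is an oriented black corner. These maps have Euler genus $g$.

**1.4. The conjectures.** Both of the following were posed in [GJ96].

**Conjecture 1.1** (Matchings-Jack Conjecture). *The polynomial $c^\lambda_{\pi,\sigma}$ is the generating polynomial of $\mathcal G^\lambda_{\pi,\sigma}$ for a statistic which vanishes exactly on bipartite matchings.*

**Conjecture 1.2** ($b$-Conjecture). *The polynomial $h^\lambda_{\pi,\sigma}$ is the generating polynomial of $M^\lambda_{\pi,\sigma}$ for a statistic which vanishes exactly on orientable maps.*

The coefficients are known to be integers [BD23], [Moz26], so the remaining issue is positivity.

La Croix [LC09] introduced measures of non-orientability. Dołęga [Doł17] used them to interpret the leading coefficient of $h^{(n)}_{\pi,\sigma}$, and Burchardt [Bur18] did the same for $[\beta^d]c^\lambda_{\pi,\sigma}$. For one-part partitions see also [KPV18].

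The main general result is due to Chapuy and Dołęga [CD22]. They proved Conjecture 1.2 for the *marginal sums*, taken over all $\sigma$ of a given length. Ben Dali [BD22] obtained the analogue for Conjecture 1.1. Marginal sums carry no information about the sizes of the parts of $\sigma$. Equations and conjectures involving all three partitions appear in [BD25], [Thi26], [Moz26].

**1.5. The main result.** In Section 3 we define a statistic $\operatorname{wt}_\lambda$ on all matchings and a statistic $\eta$ on all rooted bipartite maps. They vanish exactly on bipartite matchings and on orientable maps, respectively. Put

$$C^\lambda_{\pi,\sigma}:=\sum_{\delta\in\mathcal G^\lambda_{\pi,\sigma}}\beta^{\operatorname{wt}_\lambda(\delta)},\qquad H^\lambda_{\pi,\sigma}:=\sum_{M\in M^\lambda_{\pi,\sigma}}\beta^{\eta(M)} .$$

**Theorem 1.3** (The main result). *Let $\lambda,\pi\vdash n$, let $u,t$ be indeterminates, and let $v=1$ or $v=-\alpha$. Then*

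$$\sum_{\sigma\vdash n}c^\lambda_{\pi,\sigma}\prod_{i=1}^{\ell(\sigma)}(u+vt^{\sigma_i})=\sum_{\sigma\vdash n}C^\lambda_{\pi,\sigma}\prod_{i=1}^{\ell(\sigma)}(u+vt^{\sigma_i}),$$

*and the same identity holds with $h,H$ in place of $c,C$.*

The case $t=0$ gives the marginal sums. Taking $v=1$ and the coefficient of $ut^{n-k}$ gives the following.

**Corollary 1.4.** *For all $\lambda,\pi\vdash n$ and all $k$,*

$$\sum_\sigma m_k(\sigma)\,c^\lambda_{\pi,\sigma}=\sum_\sigma m_k(\sigma)\,C^\lambda_{\pi,\sigma},\qquad \sum_\sigma m_k(\sigma)\,h^\lambda_{\pi,\sigma}=\sum_\sigma m_k(\sigma)\,H^\lambda_{\pi,\sigma}.$$

Thus both conjectures hold when all face degrees, all black degrees and the degree of one marked white vertex are prescribed. Using both values of $v$, we also reach individual coefficients.

**Theorem 1.5.** *Let $\lambda,\pi\vdash n$ be arbitrary.*

*(a) If $\sigma$ is $(n-1,1)$, $(n-2,2)$ or $(n-2,1,1)$, then $h^\lambda_{\pi,\sigma}=H^\lambda_{\pi,\sigma}$.*

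*(b) If $\sigma$ has two parts, then $h^\lambda_{\pi,\sigma}$ and $H^\lambda_{\pi,\sigma}$ have the same coefficients at $\beta^g$ and at $\beta^{g-1}$. They are equal if $g\le5$.*

*(c) For $1\le k<n$ and any $\ell$, the sums $\sum_{\ell(\sigma)=\ell}m_k(\sigma)h^\lambda_{\pi,\sigma}$ and $\sum_{\ell(\sigma)=\ell}m_k(\sigma)H^\lambda_{\pi,\sigma}$ have the same coefficient at $\beta^g$. They are equal if $g\le3$.*

*The same statements hold with $c,C,d$ in place of $h,H,g$.*

**Corollary 1.6.** *For every triple $\lambda,\pi,\sigma\vdash n$, the coefficient $[\beta^{d-1}]c^\lambda_{\pi,\sigma}$ is a non-negative integer.*

These results fall short of the full conjectures. We do not claim that $c=C$ or $h=H$ for all triples.

The statistics follow the ideas of La Croix, the vertex-by-vertex decomposition of [CD22], and its version for matchings in [BD22]. The new ingredient is Proposition 5.2. It shows that this decomposition computes the action of Dunkl operators exactly, for every $\alpha$, even when the white corners carry a rank-one perturbation of the identity matrix.

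Dirichlet weights as a model of rank-one perturbations come from the theory of $\beta$-ensembles [FR05], [GM20]. So does the use of Dunkl operators to compute moments [BGCG22]. Our proof does not use the theorems of [CD22] and [BD22], and so it also gives a short proof of the marginal case.

**1.6. Organisation of the paper.** Section 2 collects the facts we quote. Section 3 defines the statistics. Section 4 derives Theorem 1.5 and Corollary 1.6 from the main result. Section 5 treats rank-one perturbations, and Section 6 proves Theorem 1.3.

## 2. Preliminaries

**2.1. Partitions and Jack polynomials.** We write $m_k(\sigma)$ for the number of parts of $\sigma$ equal to $k$, and $z_\sigma=\prod_k k^{m_k(\sigma)}m_k(\sigma)!$. The symbol $\le$ denotes the dominance order. We use the following facts from [Mac95, VI.10].

The $J_\theta$ are orthogonal for the scalar product in which the $p_\lambda$ are orthogonal with squared norms $\alpha^{\ell(\lambda)}z_\lambda$. Equivalently,

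$$\exp\sum_k\frac{p_kq_k}{\alpha k}=\sum_\theta\frac{J_\theta(p)J_\theta(q)}{j_\theta}. \tag{3}$$

The polynomial $J_\theta$ is a combination of monomial functions $m_\mu$ with $\mu\le\theta$. In $N\ge\ell(\theta)$ variables it is an eigenfunction of

$$\Delta=\alpha\sum_i(\xi_i\partial_i)^2+\sum_{i<j}\frac{\xi_i+\xi_j}{\xi_i-\xi_j}(\xi_i\partial_i-\xi_j\partial_j).$$

The eigenvalue $\sum_i\theta_i(\alpha\theta_i+N+1-2i)$ is strictly increasing in the dominance order.

Finally, for $\theta,\mu\vdash n$ we have

$$[p_\mu]J^{(1/\alpha)}_{\theta'}=(-\alpha)^{\ell(\mu)-n}[p_\mu]J_\theta^{(\alpha)},\qquad j^{(1/\alpha)}_{\theta'}=\alpha^{-2n}j^{(\alpha)}_\theta .$$

Substituting these in (1) and (2) gives

$$c^\lambda_{\pi,\sigma}\big|_{\alpha\to1/\alpha}=(-\alpha)^{-d}c^\lambda_{\pi,\sigma},\qquad h^\lambda_{\pi,\sigma}\big|_{\alpha\to1/\alpha}=(-\alpha)^{-g}h^\lambda_{\pi,\sigma}. \tag{4}$$

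**2.2. Two special values.** At $\beta=1$, the coefficients $c^\lambda_{\pi,\sigma}$ and $h^\lambda_{\pi,\sigma}$ count $\mathcal G^\lambda_{\pi,\sigma}$ and $M^\lambda_{\pi,\sigma}$. At $\beta=0$ they count the bipartite matchings and the orientable maps in these sets [GJ96]. By (2), $h^\lambda_{\pi,\sigma}$ is symmetric in its three indices.

**2.3. Dunkl operators.** Let $s_{ij}$ exchange $\xi_i$ and $\xi_j$. The operators

$$D_i=\alpha\partial_i+\sum_{j\ne i}\frac{1-s_{ij}}{\xi_i-\xi_j},\qquad 1\le i\le N,$$

commute [Dun89]. The Jack expansion of the Bessel function of type $A$ ([BF98]; [OO97, Section 4]) is equivalent to

$$J_\theta(D)J_\mu(\xi)\big|_{\xi=0}=\begin{cases}j_\theta\,J_\theta(1^N)&\text{if }\theta=\mu,\\0&\text{otherwise.}\end{cases} \tag{5}$$

## 3. Measures of non-bipartiteness and non-orientability

**3.1. Exploring a matching.** In $G(\epsilon,\delta_\lambda)$, write the letter $X$ on the edges of $\epsilon$ and the letter $Z$ on the edges of $\delta_\lambda$. Orient the cycles so that each $X$-edge has tail $\hat i$ and head $i$. The cycles then read $(XZ)^{\lambda_1},(XZ)^{\lambda_2},\dots$. For a word $A$, let $\bar A$ denote the reversed word.

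Given a matching $\delta$, we gradually replace the $X$-edges by the pairs of $\delta$, which carry no letter. At each moment the graph consists of oriented cycles and at most one oriented path.

*Opening.* Suppose there is no path and some $X$-edge remains. Delete the remaining edge $\{i,\hat i\}$ with the smallest $i$. Its cycle $XW$ becomes a path $W$.

*Step.* Suppose there is a path $W$, with first vertex $a$. Insert the edge $\{a,\delta(a)\}$. If $\delta(a)$ is the last vertex of $W$, the path becomes a cycle, and we call the step a *closing*. Otherwise $\delta(a)$ is an end of a remaining $X$-edge, and we delete that edge. There are four cases.

| The deleted edge lies | $\delta(a)$ is its tail | $\delta(a)$ is its head |
|---|---|---|
| on the path, $W=AXB$ | *split*: cycle $A$ and path $B$ | *twist*: path $\bar AB$ |
| on a cycle $XV$ | *direct join*: path $VW$ | *reversed join*: path $\bar VW$ |

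The barred piece changes its orientation, and all other pieces keep theirs. The procedure stops when no path and no $X$-edge is left.

**Definition 3.1.** The statistic $\operatorname{wt}_\lambda(\delta)$ is the number of twists plus the number of reversed joins.

The possible runs of the procedure correspond bijectively to matchings. If $k$ steps are made from an opening up to and including the next closing, they trace a cycle of $G(\delta,\epsilon)$ of length $2k$. For $\delta\in\mathcal G^\lambda_{\pi,\sigma}$, the final cycles read $Z^{\sigma_1},Z^{\sigma_2},\dots$.

**Observation 3.2.** *We have $\operatorname{wt}_\lambda(\delta)=0$ if and only if $\delta$ is bipartite. For $\delta\in\mathcal G^\lambda_{\pi,\sigma}$,*

$$\#\text{twists}+2\,\#\text{joins}=d. \tag{6}$$

*Proof.* Until the first twist or reversed join, all remaining $X$-edges have hatted tails, and the path runs from an unhatted vertex to a hatted one. Hence all earlier steps insert pairs with exactly one hatted element. The first twist or reversed join inserts a pair with none.

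Counting steps gives $n=\ell(\pi)+\#\text{splits}+\#\text{twists}+\#\text{joins}$. Counting components gives $\ell(\sigma)=\ell(\lambda)+\#\text{splits}-\#\text{joins}$. Together these give (6). ∎

**3.2. Exploring a rooted map.** Cut a rooted bipartite map along its edges into polygons. The sides of the polygons play the role of the elements $i,\hat i$. Black corners are $X$-edges, white corners are $Z$-edges, and $\delta$ describes the gluing of sides.

We run the same procedure, but at the start only the root polygon is present. The root orients it, and we number its black corners consecutively from the root.

One more kind of step can now occur: $\delta(a)$ may belong to a polygon with $2k$ sides which is not yet present. We then orient this polygon so that $\delta(a)$ is a tail. We give its black corners the next unused numbers, starting at $\delta(a)$. The path $W$ becomes $Z(XZ)^{k-1}W$. This step is called a *discovery* and is not counted as a join.

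**Definition 3.3.** The statistic $\eta(M)$ is the number of twists plus the number of reversed joins.

All labels are determined by the run itself, so finite runs correspond bijectively to connected rooted maps.

Until the first twist or reversed join, the polygons present form a connected and coherently oriented surface. That step glues two of its sides incoherently. Hence $\eta(M)=0$ exactly when $M$ is orientable.

There are $\ell(\lambda)-1$ discoveries, and the count used above now gives

$$\#\text{twists}+2\,\#\text{joins}=g. \tag{7}$$

In particular $\deg C^\lambda_{\pi,\sigma}\le d$ and $\deg H^\lambda_{\pi,\sigma}\le g$. Moreover, $[\beta^g]H^\lambda_{\pi,\sigma}$ counts the maps whose exploration has no join. They play the role of the unhandled maps of [Doł17] and [Bur18].

**Example 3.4.** Take $\lambda=\pi=(3)$. After the opening the path is $ZXZXZ$. The four possible first steps contribute, in order,

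$$r_1^3+\beta r_1r_2,\qquad \beta(r_1r_2+\beta r_3),\qquad (1+\beta)r_3,\qquad \beta(r_1r_2+\beta r_3).$$

Their sum is $r_1^3+3\beta r_1r_2+(1+\beta+2\beta^2)r_3=\sum_\sigma c^{(3)}_{(3),\sigma}r_\sigma$.

## 4. The top-degree part and individual coefficients

In this section we assume Theorem 1.3.

**4.1. Proof of Theorem 1.5.** We treat $h$; the argument for $c$ is identical. Fix $\lambda$ and $\pi$, and put

$$E_\sigma:=h^\lambda_{\pi,\sigma}-H^\lambda_{\pi,\sigma},\qquad \Gamma:=g+\ell(\sigma).$$

The number $\Gamma$ does not depend on $\sigma$. For $1\le k<n$ define

$$\Phi_k:=[t^k]\sum_\sigma E_\sigma\prod_i(u+vt^{\sigma_i})\ \in\ \mathbb Q[u,v,\beta].$$

Since $\deg E_\sigma\le g$, this polynomial has total degree at most $\Gamma$.

It vanishes at $v=0$ because $k\ge1$. It vanishes at $v=1$ and $v=-\alpha$ by Theorem 1.3. Since $\Phi_k(u,v)=\Phi_{n-k}(v,u)$, it also vanishes at the same three values of $u$. Finally, it vanishes at $\beta=0$ and $\beta=1$ by Section 2.2. With $Q(v):=v(v-1)(v+\alpha)$ we obtain

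$$\Phi_k=\beta(\beta-1)\,Q(u)\,Q(v)\,\Psi_k(u,v,\beta),\qquad \deg\Psi_k\le\Gamma-8. \tag{8}$$

(a) The degree of $\Phi_k$ in $v$ is at most $k$, so (8) forces $\Phi_1=\Phi_2=0$. The coefficients $[uv]\Phi_1$, $[uv]\Phi_2$ and $[uv^2]\Phi_2$ are positive multiples of $E_{(n-1,1)}$, $E_{(n-2,2)}$ and $E_{(n-2,1,1)}$.

(b) Let $\sigma$ have parts $k$ and $n-k$, so that $\Gamma=g+2$. By (8), a positive multiple of $E_\sigma$ equals

$$[uv]\Phi_k=\alpha^2\beta(\beta-1)\Psi_k(0,0,\beta),\qquad\deg\Psi_k\le g-6 .$$

Thus $\deg E_\sigma\le g-2$, and $E_\sigma=0$ when $g\le5$.

(c) The coefficient of $v$ in (8) gives

$$\sum_\sigma m_k(\sigma)u^{\ell(\sigma)-1}E_\sigma=-\alpha\beta(\beta-1)\,Q(u)\,\Psi_k(u,0,\beta).$$

The coefficient of $u^{\ell-1}$ in $Q(u)\Psi_k(u,0,\beta)$ has degree at most $\Gamma-5-(\ell-1)=g-4$ in $\beta$. So the difference of the two sums has degree at most $g-1$, and it vanishes when $g\le3$. ∎

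**4.2. Proof of Corollary 1.6.** By (2), we have $\tau=\exp\sum h^\lambda_{\pi,\sigma}q_\lambda p_\pi r_\sigma/(\alpha|\lambda|)$. Apply $\prod_i\alpha\lambda_i\,\partial/\partial q_{\lambda_i}$ and set $q=0$. This gives

$$c^\lambda_{\pi,\sigma}=\sum_{\mathcal B}\ \sum_{(\pi^B),(\sigma^B)}\ \prod_{B\in\mathcal B}\frac{z_{\lambda_B}\,\alpha^{|B|-1}}{|\lambda_B|}\,h^{\lambda_B}_{\pi^B,\sigma^B}. \tag{9}$$

Here $\mathcal B$ runs over set partitions of $\{1,\dots,\ell(\lambda)\}$, and $\lambda_B$ consists of the parts indexed by $B$. The partitions $\pi^B,\sigma^B\vdash|\lambda_B|$ have concatenations $\pi$ and $\sigma$.

The term indexed by $\mathcal B$ has degree at most $d-\ell(\lambda)+|\mathcal B|$. Hence only two kinds of terms contribute to $\beta^{d-1}$.

- All blocks are singletons. Each factor then has non-negative coefficients, by the symmetry of $h$ and the coefficient of $u$ in Theorem 1.3 at $t=0$.
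- One block has two elements and all others are singletons. Only the top-degree coefficients of the factors then contribute. For the two-element block, this coefficient is non-negative by Theorem 1.5(b) and the symmetry of $h$.

Integrality is the theorem of [BD23]. ∎

**Remark 4.1.** Suppose that any one of $\lambda,\pi,\sigma$ is as in Theorem 1.5(a), or that one of them has two parts and $g\le5$. By symmetry and (9), both $h^\lambda_{\pi,\sigma}$ and $c^\lambda_{\pi,\sigma}$ then have non-negative coefficients. Together with integrality and Section 2.2, this proves both conjectures for such triples.

## 5. Rank-one perturbations

**5.1. Words as matrices.** Fix a real $\alpha>0$ and an integer $N\ge1$. Let $(w_1,\dots,w_N)$ have the Dirichlet distribution with all parameters equal to $1/\alpha$. We write $\langle\cdot\rangle$ for the expectation. Define symmetric matrices

$$X=\operatorname{diag}(\xi_1,\dots,\xi_N),\qquad P=(\sqrt{w_iw_j})_{i,j},\qquad Z=1+(t-1)P .$$

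The matrix $P$ is a projection of rank one, so $\operatorname{tr}Z^k=N-1+t^k$.

For a word $V$ in $X$ and $Z$, put $\nabla\operatorname{tr}V:=\sum_{V=AXB}BA$. Extend $\nabla$ to products $F$ of traces by the Leibniz rule. For a word $W$ and such a product $F$, define

$$\mathcal D(WF):=\sum_{W=AXB}\big(\operatorname{tr}(A)\,B+\beta\,\bar AB\big)F+\alpha\,(\nabla F)\,W . \tag{10}$$

For $Z=1$ this is a form of the Nazarov–Sklyanin Lax operator [NS13], which also underlies [CD22].

These operations are compatible with the expansion $Z=1+(t-1)P$. In the next two proofs we may therefore use words in $X$ and $P$. Put $\mu_k:=\sum_iw_i\xi_i^k$, so that $PX^kP=\mu_kP$.

**Lemma 5.1.** *The matrix $\nabla F$ is symmetric.*

*Proof.* A trace without $P$ has gradient $\nabla\operatorname{tr}X^k=kX^{k-1}$. Any other trace has the form

$$\operatorname{tr}(PX^{k_1}\cdots PX^{k_m})=\mu_{k_1}\cdots\mu_{k_m}.$$

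Its gradient is obtained by the Leibniz rule from

$$\nabla\mu_k=\sum_{a+b=k-1}X^aPX^b ,$$

and this matrix is symmetric. ∎

**5.2. The action of Dunkl operators.**

**Proposition 5.2.** *For every word $W$, every product of traces $F$ and every $i$,*

$$D_i\big\langle (WF)_{ii}\big\rangle=\big\langle\mathcal D(WF)_{ii}\big\rangle .$$

*Proof. Step 1: reduction to short words.* Suppose that

$$W=X^aPX^{k_1}P\cdots X^{k_m}PX^b,$$

which equals $X^aPX^b\prod_j\mu_{k_j}$ as a matrix. The letters in the two outer blocks contribute to (10) exactly as they do for this factorised expression.

Now take a letter in an inner block $X^k$, with $e$ letters of the block before it and $f$ after it. Omitting the other factors $\mu_{k_j}$, it contributes

$$\mu_{a+e}X^fPX^b+\beta\mu_{a+f}X^ePX^b .$$

The sum over $e+f=k-1$ equals $\alpha(\nabla\mu_k)X^aPX^b$. This is what the factor $\mu_k$ would contribute if it were part of $F$. We may therefore assume that $W=X^a$ or $W=X^aPX^b$.

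*Step 2: reduction to a generating function.* Multiplying $F$ by $\operatorname{tr}X^k$ affects both sides by the same product rule, because $\operatorname{tr}X^k$ is symmetric in $\xi$. So we may assume that $F$ is a monomial in $\mu_0,\mu_1,\dots$.

Before averaging, both sides are homogeneous in $w$ of the same degree. We may thus replace the $w_i$ by independent Gamma variables of shape $1/\alpha$, which multiplies both sides by the same positive constant.

It now suffices to take

$$F=\exp\sum_k y_k\mu_k=\exp\sum_jw_j\phi(\xi_j),\qquad\phi(\xi)=\sum_ky_k\xi^k,$$

as a formal series in the $y_k$.

For a function $f$ of one variable, write $f_i=f(\xi_i)$. Write $f[i,j]$ for its divided difference at $\xi_i,\xi_j$, with $f[i,i]=f'_i$. Put

$$R=\frac1{1-\phi},\qquad \Pi=\prod_jR_j^{1/\alpha}.$$

Then $R[i,j]=R_iR_j\,\phi[i,j]$ and $(\nabla F)_{ij}=\sqrt{w_iw_j}\,\phi[i,j]\,F$. The Gamma moments give

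$$\langle F\rangle=\Pi,\qquad\langle w_iF\rangle=\frac{R_i\Pi}{\alpha},\qquad\langle w_iw_jF\rangle=\frac{(1+\alpha\mathbf 1_{i=j})R_iR_j\Pi}{\alpha^2}.$$

Since $\Pi$ is symmetric, every function $f$ satisfies

$$D_i(f_i\Pi)=\Big(\phi'_iR_if_i+\beta f'_i+\sum_{j=1}^Nf[i,j]\Big)\Pi . \tag{11}$$

*Step 3: the word $W=X^a$.* Take $f(\xi)=\xi^a$. The three terms of (11) are exactly the expectations of the gradient term, the terms $\beta\bar AB$, and the terms $\operatorname{tr}(A)B$ in (10).

*Step 4: the word $W=X^aPX^b$.* Put $f(\xi)=\xi^a$ and $\psi(\xi)=\xi^b$. Then $\langle(WF)_{ii}\rangle=(f\psi R)_i\,\Pi/\alpha$. By (11), the left-hand side of the claim is $\Pi/\alpha$ times

$$f_i\psi_iR'_i+\beta(f\psi R)'_i+\sum_j(f\psi R)[i,j]. \tag{12}$$

The right-hand side is $\Pi/\alpha$ times the sum of three contributions:

$$\begin{aligned}
&\text{letters of }X^a: && \beta f'_i\psi_iR_i+\sum_jf[i,j]\,\psi_iR_i,\\
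&\text{letters of }X^b: && \beta f_i\psi'_iR_i+\sum_jf_j\,\psi[i,j]\,R_j,\\
&\text{gradient term}: && \alpha f_i\psi_iR'_i+\sum_jf_j\,\psi_i\,R[i,j].
\end{aligned}$$

The three sums over $j$ add up to $\sum_j(f\psi R)[i,j]$, by the Leibniz rule for divided differences. Since $\alpha=1+\beta$, the other three terms add up to the first two terms of (12). ∎

**5.3. A product formula.** For a symmetric polynomial $f$ in $N$ variables, $f(XZ)$ denotes its value at the eigenvalues of $XZ$. The next formula is the rank-one case of the multiplicative convolution studied in [GM20]. We include a proof.

**Proposition 5.3.** *If $\ell(\theta)\le N$, then*

$$\langle J_\theta(XZ)\rangle=\frac{J_\theta(t,1^{N-1})}{J_\theta(1^N)}\,J_\theta(\xi).$$

*Proof.* Put $\mathcal Tf:=\langle f(XZ)\rangle$, which is a symmetric polynomial in $\xi$. We first show that $\mathcal T$ commutes with $\Delta$.

On symmetric polynomials we have $\Delta=\sum_i\xi_iD_i\xi_i\partial_i$. Proposition 5.2 for the empty word gives $\partial_i\langle F\rangle=\langle(\nabla F)_{ii}\rangle$. A second application gives

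$$\Delta\langle F\rangle=\big\langle\operatorname{tr}\big(X\,\mathcal D(X\nabla F)\big)\big\rangle . \tag{13}$$

Let $T_k=\operatorname{tr}(XZ)^k$, with $T_0=N$. For a polynomial $F$ in $T_1,T_2,\dots$ we have $X\nabla F=\sum_k k\,\frac{\partial F}{\partial T_k}(XZ)^k$. By (10),

$$\operatorname{tr}\big(X\,\mathcal D((XZ)^kF)\big)=\sum_{a=0}^{k-1}T_aT_{k-a}F+\beta kT_kF+\alpha\sum_l l\,T_{k+l}\frac{\partial F}{\partial T_l}.$$

So the expression averaged in (13) is obtained from $F$ by a differential operator in the $T_k$ which does not depend on $t$. Setting $t=1$ shows that this operator represents $\Delta$. Hence $\Delta\mathcal T=\mathcal T\Delta$.

Next, $e_k(XZ)=\sum_{|I|=k}\det(Z_{I,I})\prod_{i\in I}\xi_i$. Therefore $\mathcal Te_{\mu'}$ contains only monomials which occur in $e_{\mu'}$. It follows that $\mathcal TJ_\theta$ lies in the span of the $J_\mu$ with $\mu\le\theta$.

In this span, the eigenspace of $\Delta$ containing $J_\theta$ is one-dimensional. So $\mathcal TJ_\theta$ is a multiple of $J_\theta$. Evaluating at $\xi=1^N$ gives the constant. ∎

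## 6. Proof of the main result

**6.1. A loop equation.** For a polynomial $f(\xi)$ define

$$\mathbb Ef:=\exp\Big(\sum_k\frac{p_k}{\alpha k}\sum_iD_i^k\Big)f\,\Big|_{\xi=0}.$$

For a product of traces $F$, write $[F]:=\mathbb E\langle F\rangle$.

By (3) and (5), $\mathbb EJ_\theta=J_\theta(p)J_\theta(1^N)$. Proposition 5.3 then gives

$$[J_\theta(XZ)]=J_\theta(p)\,J_\theta(r),\qquad\text{where from now on } r_k=N-1+t^k. \tag{14}$$

When $\ell(\theta)>N$, both sides are zero.

**Lemma 6.1.** *For every word $W$ and every product of traces $F$,*

$$[\operatorname{tr}(XW)F]=\sum_{k\ge1}p_k\,\big[\operatorname{tr}\mathcal D^{k-1}(WF)\big].$$

*Proof.* We have $D_j\xi_i-\xi_iD_j=-s_{ij}$ for $j\ne i$, and $D_i\xi_i-\xi_iD_i=\alpha+\sum_{j\ne i}s_{ij}$.

The $D_j$ commute and $s_{ij}D_i=D_js_{ij}$. Hence the terms containing $s_{ij}$ cancel in the commutator of $\sum_jD_j^k$ with $\xi_i$, and this commutator equals $\alpha kD_i^{k-1}$. Therefore

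$$\mathbb E(\xi_if)=\sum_kp_k\,\mathbb E(D_i^{k-1}f).$$

Take $f=\langle(WF)_{ii}\rangle$, apply Proposition 5.2 $k-1$ times, and sum over $i$. ∎

**6.2. Counting explorations.** Choose numbers $a_+,a_-$ with $a_++a_-=\alpha$. Give the steps of Section 3 the following weights:

| split | twist | direct join | reversed join | closing |
|---|---|---|---|---|
| $1$ | $\beta$ | $a_+$ | $a_-$ | $p_k$ |

Here $k$ is the number of steps since the last opening, including the closing itself. Each final cycle $Z^k$ gets the weight $r_k$.

Represent a stage of the exploration by $WF$, where $W$ is the path and $F$ is the product of the traces of the cycles. Splits and twists give the first sum in (10). The direct joins together give $a_+(\nabla F)W$. The reversed joins together give $a_-(\nabla F)^{\mathsf T}W$. By Lemma 5.1, the total for joins is $\alpha(\nabla F)W$.

Thus $\mathcal D(WF)$ is the weighted sum over all steps other than a closing. Lemma 6.1 is therefore the weighted sum over all ways to go from an opening to the next closing.

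*Matchings.* Start from $F=\prod_iT_{\lambda_i}$ and iterate until no letter $X$ is left. We find that $[\prod_iT_{\lambda_i}]$ is the total weight of all runs, that is, of all matchings.

On the other hand, expand the power sum indexed by $\lambda$ in Jack polynomials, and use (14) and (1). This gives

$$\Big[\prod_iT_{\lambda_i}\Big]=\sum_{\pi,\sigma}c^\lambda_{\pi,\sigma}\,p_\pi r_\sigma. \tag{15}$$

*Maps.* Put $\Omega:=\exp\sum_kq_kT_k/(\alpha k)$. By (3) and (14), $[\Omega]=\tau$. Moreover,

$$\alpha\nabla\Omega=\sum_kq_k\,Z(XZ)^{k-1}\,\Omega .$$

An extra factor $\Omega$ therefore adds exactly the discovery steps to the recursion, with weight $q_k$ for a polygon with $2k$ sides.

Start from $T_k\Omega$. In each fixed degree in $q$, every run terminates, and at its end only the factor $[\Omega]=\tau$ remains. Hence $q_k[T_k\Omega]/\tau$ is the total weight of the rooted maps whose root face has degree $2k$, with that face weighted by $q_k$.

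Since $[T_k\Omega]=\alpha k\,\partial\tau/\partial q_k$, equation (2) shows that the total weight of all rooted maps is

$$\sum_{\lambda,\pi,\sigma}h^\lambda_{\pi,\sigma}\,q_\lambda p_\pi r_\sigma . \tag{16}$$

**6.3. Proof of Theorem 1.3.** Take $a_+=1$ and $a_-=\beta$. Apart from the power sums, the weight of a run is then $\beta^{\operatorname{wt}_\lambda(\delta)}$ for a matching and $\beta^{\eta(M)}$ for a map.

Comparing coefficients in (15) and (16) proves the theorem for $v=1$, $u=N-1$ and every real $\alpha>0$. Both sides are polynomials in $u$ and $\beta$, so the case $v=1$ follows.

For $v=-\alpha$, apply Section 6.2 with $1/\alpha$ in place of $\alpha$. A twist now has weight $-\beta/\alpha$. Choose $a_+=1/\alpha^2$ and $a_-=\beta/\alpha^2$, whose sum is $1/\alpha$ as required.

By (6), a matching in $\mathcal G^\lambda_{\pi,\sigma}$ receives the weight $(-\alpha)^{-d}\beta^{\operatorname{wt}_\lambda(\delta)}$. Together with (4), this gives

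$$\sum_\sigma(-\alpha)^{-d}\big(c^\lambda_{\pi,\sigma}-C^\lambda_{\pi,\sigma}\big)\prod_i(u+t^{\sigma_i})=0 .$$

The factor $(-\alpha)^{-d}$ equals $(-\alpha)^{\ell(\sigma)}$ times a constant independent of $\sigma$. Replacing $u$ by $-u/\alpha$ gives the claim for $c$. The claim for $h$ follows in the same way from (7). ∎

**Remark 6.2.** The argument uses in an essential way that $P$ has rank one. For a perturbation of rank two, the gradient of a trace need not be symmetric. The direct and reversed joins can then no longer be combined as in Section 6.2.

## References

[BF98] T. H. Baker, P. J. Forrester, *Nonsymmetric Jack polynomials and integral kernels*, Duke Math. J. 95 (1998).

[BD22] H. Ben Dali, *Generating series of non-oriented constellations and marginal sums in the Matching-Jack conjecture*, arXiv:2106.15414.

[BD23] H. Ben Dali, *Integrality in the Matching-Jack conjecture and the Farahat–Higman algebra*, arXiv:2203.14879.

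[BD25] H. Ben Dali, *Differential equations for the series of hypermaps with control on their full degree profile*, arXiv:2402.14668.

[BGCG22] F. Benaych-Georges, C. Cuenca, V. Gorin, *Matrix addition and the Dunkl transform at high temperature*, Comm. Math. Phys. 394 (2022).

[Bur18] A. Burchardt, *The top-degree part in the Matchings-Jack Conjecture*, arXiv:1803.09330.

[CD22] G. Chapuy, M. Dołęga, *Non-orientable branched coverings, b-Hurwitz numbers, and positivity for multiparametric Jack expansions*, Adv. Math. 409 (2022).

[Doł17] M. Dołęga, *Top degree part in b-conjecture for unicellular bipartite maps*, Electron. J. Combin. 24 (2017).

[DF16] M. Dołęga, V. Féray, *Gaussian fluctuations of Young diagrams and structure constants of Jack characters*, Duke Math. J. 165 (2016).

[DF17] M. Dołęga, V. Féray, *Cumulants of Jack symmetric functions and the b-conjecture*, Trans. Amer. Math. Soc. 369 (2017).

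[Dun89] C. F. Dunkl, *Differential-difference operators associated to reflection groups*, Trans. Amer. Math. Soc. 311 (1989).

[FR05] P. J. Forrester, E. M. Rains, *Interpretations of some parameter dependent generalizations of classical matrix ensembles*, Probab. Theory Related Fields 131 (2005).

[GM20] V. Gorin, A. W. Marcus, *Crystallization of random matrix orbits*, Int. Math. Res. Not. (2020).

[GJ96] I. P. Goulden, D. M. Jackson, *Connection coefficients, matchings, maps and combinatorial conjectures for Jack symmetric functions*, Trans. Amer. Math. Soc. 348 (1996).

[KPV18] A. L. Kanunnikov, V. V. Promyslov, E. A. Vassilieva, *On the matchings-Jack and hypermap-Jack conjectures for labelled matchings and star hypermaps*, arXiv:1712.08246.

[LC09] M. A. La Croix, *The combinatorics of the Jack parameter and the genus series for topological maps*, PhD thesis, University of Waterloo, 2009.

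[Mac95] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[Moz26] S. Mozgovoy, *Refined b-conjecture, Hurwitz theory and Hilbert schemes*, arXiv:2612.06115.

[NS13] M. Nazarov, E. Sklyanin, *Integrable hierarchy of the quantum Benjamin–Ono equation*, SIGMA 9 (2013).

[OO97] A. Okounkov, G. Olshanski, *Shifted Jack polynomials, binomial formula, and applications*, Math. Res. Lett. 4 (1997).

[Thi26] J.-Y. Thibon, *An operator b-positivity conjecture for Jack characters*, arXiv:2611.26439.
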